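\documentclass[reqno,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\HN}{H^2_{\mathsf N}}
\newcommand{\HD}{H^{-2}_{\mathsf N}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\A}{\mathsf A}
\newcommand{\Ao}{\mathsf A^\circ}
\newcommand{\frA}{\mathfrak A}
\newcommand{\Q}{\mathsf Q}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfP}{\mathsf P}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\title{Maximal monotonicity of the quantum drift-diffusion
(Derrida--Lebowitz--Speer--Spohn) operator\\ by projection onto a convex cone}
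\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matthes, Savar\'e and Schlichting proved that the DLSS operator
$u\mapsto\Delta^2u-(\Delta u)^2/u$, on a bounded convex domain of any dimension
with Neumann conditions, has exactly one maximal monotone extension in $L^2$
with nonnegative domain. They identified it as the minimal operator plus the
normal cone to $L^2_+$. We give a short, self-contained proof of this theorem.
The resolvent equation with datum $y$ is solved by projecting $(y,y)$ onto the
closed convex hull of the classical graph, so no regularized equation has to be
solved. One elementary second-order inequality then gives both the $H^2$
regularity of the solution and the structure of the operator on the vacuum.
The proof also shows that uniqueness holds with no assumption on the domain of
the extension, and it gives maximality in the $H^2$--$H^{-2}$ duality.
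\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be open, bounded and convex. The DLSS
equation for a density $\varrho\ge0$ is
\begin{equation}\label{eq:rho}
 \partial_t\varrho=-2\,\nabla\cdot\Big(\varrho\,\nabla
 \frac{\Delta\sqrt\varrho}{\sqrt\varrho}\Big),
\end{equation}
taken here with Neumann boundary conditions. Its one-dimensional version was
found in a model of fluctuating interfaces \cite{DLSS91}. It is also the quantum
drift-diffusion model at zero temperature and with no electric field.

\subsection{The square-root variable and monotonicity}

For $u=\sqrt\varrho$, equation \eqref{eq:rho} takes the form
\begin{equation}\label{eq:u}
 \partial_tu+\Delta^2u-\frac{(\Delta u)^2}{u}=0.
\end{equation}
Global weak solutions were obtained in \cite{JP00,JM08,GST09}. On smooth positive
functions the operator in \eqref{eq:u} is monotone in $L^2$, a fact that underlies
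the uniqueness results of \cite{JM08,Fis13}. Matthes, Savar\'e and Schlichting
\cite{MSS26} determined its maximal monotone extension. This gave them a canonical
contraction semigroup for all nonnegative $L^2$ data, in every dimension.

Their proof of maximality starts from a variational inequality with a
$p$-Laplacian and a singular barrier. These two terms are then removed by means
of $W^{1,p}$, entropy and Gagliardo--Nirenberg estimates
\cite[Section~5]{MSS26}. Their analysis of the vacuum $\{u=0\}$ uses
$(2,2)$-capacity and a Hessian bound for $\sqrt u$, which comes from a
sum-of-squares computation. Uniqueness of the extension takes a further argument.
We are not aware of another proof.

\subsection{Main results}

All function spaces are real and taken over $\Omega$. Following \cite{MSS26}, set
\begin{align*}
 \HN&:=\{u\in H^2:\ \partial_{\boldsymbol n}u=0\text{ on }\partial\Omega\},\\
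 \Test&:=\{\varphi\in\HN\cap\mathrm{Lip}(\overline\Omega):\ \Delta\varphi\in L^\infty\},\\
 \mathcal C&:=\{v\in C^\infty(\Omega):\ v,\Delta v\in\Test,\ \inf v>0\}.
\end{align*}
For $0\le u\in\HN$ let $\Q(u):=(\Delta u)^2/u$ on $\{u>0\}$ and $\Q(u):=0$ on
$\{u=0\}$. The statement $\Delta^2u=h\in L^1$ means that
$\int\Delta u\,\Delta\varphi=\int h\varphi$ for all $\varphi\in\Test$. The
\emph{minimal operator} is
\begin{equation}\label{eq:Amin}
\begin{gathered}
 \Ao u:=\Delta^2u-\Q(u),\\
 \dom(\Ao):=\big\{u\in\HN:\ u\ge0,\ \ \Delta^2u,\,\Q(u)\in L^1,\ \
 \Delta^2u-\Q(u)\in L^2\big\}.
\end{gathered}
\end{equation}
On the same domain define the multivalued operator
\begin{equation}\label{eq:A}
 \A u:=\Ao u+\partial I_{L^2_+}(u),\qquad
 \partial I_{L^2_+}(u):=\{g\in L^2:\ g\le0,\ gu=0\}.
\end{equation}
We identify operators with their graphs. The \emph{core} is
$\Gamma:=\{(v,\Ao v):v\in\mathcal C\}\subset\A$, and $\mathcal K$ denotes its
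closed convex hull in $L^2\times L^2$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\mathbb R^d$ be open, bounded and convex.
\begin{enumerate}
\item[\rm(i)] \emph{Maximality and structure.} $\A$ is maximal monotone in $L^2$.
For $u\in\dom(\Ao)$, the function $\Ao u$ vanishes a.e.\ on $\{u=0\}$ and is the
element of least norm in $\A u$.
\item[\rm(ii)] \emph{Canonicity.} Every monotone operator in $L^2$ that contains
$\Gamma$ is contained in $\A$. Hence $\A$ is the only maximal monotone extension
of $\Gamma$, and of $\Ao$.
\item[\rm(iii)] \emph{Convex description and regularity.}
$\A=\{(u,f)\in\mathcal K:\int fu=0\}$, and
\begin{equation}\label{eq:H2}
 \|\Delta u\|_2^2\le\kappa^2\,\|u\|_2\,\|f\|_2
 \quad\text{for all }(u,f)\in\A,\qquad\kappa:=\frac{d+2}3.
\end{equation}
\end{enumerate}
\end{theorem}

Parts (i) and (ii) contain the main result of \cite[Sections~1.3 and~3.5]{MSS26},
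where uniqueness is proved among extensions with domain in $L^2_+$. We also recover
two accompanying results of that paper: maximality in the $H^2$--$H^{-2}$ duality
(Theorem~\ref{thm:dual}), and existence and uniqueness of the DLSS semigroup
(Theorem~\ref{thm:semigroup}).

\paragraph{What is new.}
Since $\Ao$ is positively homogeneous, $\mathcal K$ is a cone. The main observation
is that the point $(v,g)$ of $\mathcal K$ nearest to $(y,y)$ satisfies
\[
 v+g=y,\qquad\int gv=0.
\]
This takes a few lines and requires no a priori estimate
(Section~\ref{sec:projection}). It replaces the whole approximation scheme, and it
gives maximality and uniqueness together. The $H^2$ regularity of $v$ is proved
afterwards, by testing with $(I-\eps\Delta)^{-1}v$. The only second-order estimate
needed is Lemma~\ref{le:second}. That lemma also reduces the analysis of the vacuum
to dominated convergence. Apart from textbook functional analysis, the proof of
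Theorem~\ref{thm:main} relies only on the linear facts (L1) and (L2) below.

\paragraph{Earlier ideas used in the proof.}
From \cite{MSS26} we take the commutation inequality with the heat flow, the test
against $-\Delta v$, the description of the graph by an inequality and an
orthogonality condition, and the idea of cutting off near the vacuum with the help
of a quartic gradient bound. All of these are proved here. The passage from the
operator to the semigroup also follows \cite{MSS26}. Lemma~\ref{le:second} is a form
of the entropy dissipation inequalities of \cite{JM08,GST09}; see
\cite{LV95,CFHS23} for related bounds.

The projection argument adapts to cones, through Moreau's decomposition
\cite{Mor62}, the method by which Simons and Z\u alinescu \cite{SZ04} derive
surjectivity from the Fitzpatrick function \cite{Fit88}. In that language,
Lemma~\ref{le:polar} says that the Fitzpatrick function of the core already
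dominates the duality product. Skew operators are studied from this viewpoint in
\cite{VZ08}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prel} contains the linear background and the second-order
inequality. Section~\ref{sec:operator} proves monotonicity and the structure on the
vacuum. Section~\ref{sec:evolution} derives the semigroup from
Theorem~\ref{thm:main}. Section~\ref{sec:max}, which does not use
Section~\ref{sec:evolution}, completes the proof of that theorem. We do not revisit
the further results of \cite{MSS26} on the regularity of trajectories, on their
other weak formulations and on Fischer's class.

\bigskip
\centerline{\large\bfseries Main notation}
\smallskip
\begin{center}
\begin{tabular}{ll}
$\|\cdot\|_2$, $\|\cdot\|_{2,\mathsf N}$ & norms of $L^2$ and $\HN$, with
 $\|\varphi\|_{2,\mathsf N}:=\|\varphi-\Delta\varphi\|_2$\\
$\la\cdot,\cdot\ra$ & scalar product of $L^2$, and pairing of $\HD:=(\HN)'$ with $\HN$\\
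$\sfH_t$, $\sfP_t$ & Neumann heat semigroup, and $\sfP_tu:=\sfH_tu+t$\\
$\Gamma$, $\mathcal K$ & the core, and its closed convex hull in $L^2\times L^2$\\
$\mathcal S$, $\frA$ & supersolution pairs, and the DLSS operator, in $\HN\times\HD$
\end{tabular}
\end{center}

\section{Preliminaries and second-order calculus}\label{sec:prel}

\subsection{The Neumann Laplacian and the heat flow}

The Neumann Laplacian is the nonpositive self-adjoint operator in $L^2$ for which
$\Delta u=g$ means
\begin{equation}\label{eq:weak}
 u\in H^1,\quad g\in L^2,\quad
 \int\nabla u\cdot\nabla\zeta=-\int g\zeta\quad\text{for all }\zeta\in H^1.
\end{equation}
By density, Lipschitz $\zeta$ suffice. We use two classical facts about bounded
convex domains.
\begin{enumerate}
\item[(L1)] The domain of $\Delta$ is $\HN$, and $\|D^2u\|_2\le\|\Delta u\|_2$ for
$u\in\HN$ \cite[Section~3.2]{Gri85}.
\item[(L2)] For $t>0$, the operator $\sfH_t=e^{t\Delta}$ has a bounded, symmetric,
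nonnegative kernel, and $\sfH_t1=1$ \cite{Dav89}. It maps $L^2$ into
$C^\infty(\Omega)\cap\Test$.
\end{enumerate}
The Lipschitz bound in (L2) follows from Maz'ya's theorem \cite{Maz09} that
$\nabla u\in L^\infty$ whenever \eqref{eq:weak} holds with $g\in L^\infty$, because
$\Delta\sfH_t=\sfH_{t/2}\Delta\sfH_{t/2}$. The same identity shows that
$\Delta\sfH_t$ maps $L^2$ into $\Test$. Therefore
\[
 \sfH_t\mathcal C\subset\mathcal C,\qquad
 \sfP_tu:=\sfH_tu+t\in\mathcal C\quad\text{for }u\in L^2_+,\ t>0.
\]
As $t\downarrow0$, both $\sfH_tu$ and $\sfP_tu$ tend to $u$ in $L^2$, and in $\HN$
if $u\in\HN$. In particular $\Test$ is dense in $\HN$. The resolvents
$(I-\eps\Delta)^{-1}=\int_0^\infty e^{-s}\sfH_{\eps s}\,ds$ are positivity
preserving contractions of $L^2$.

The usual calculus rules preserve the Neumann condition. If $u\in\HN$ and
$\varphi\in\Test$, then $\varphi u\in\HN$ and
\begin{equation}\label{eq:product}
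 \Delta(\varphi u)=\varphi\Delta u+2\nabla\varphi\cdot\nabla u+u\Delta\varphi.
\end{equation}
Next, let $\beta$ be $C^2$, with $\beta',\beta''$ bounded, on a closed interval
containing the values of $u$. If $\beta''(u)|\nabla u|^2\in L^2$, then
$\beta(u)\in\HN$ and
\begin{equation}\label{eq:chain}
 \Delta\beta(u)=\beta'(u)\Delta u+\beta''(u)|\nabla u|^2.
\end{equation}
To check these rules, take $\zeta$ Lipschitz, test \eqref{eq:weak} for $u$ with
$\varphi\zeta$ or $\beta'(u)\zeta$, test it for $\varphi$ with $u\zeta$, and
apply (L1).

\begin{lemma}[Nonnegative functions in $\HD$]\label{le:dual}
Let $q\ge0$ be measurable, with $\int q\varphi\le C\|\varphi\|_{2,\mathsf N}$ for
all $0\le\varphi\in\Test$. Then $\int q|\varphi|\le C\|\varphi\|_{2,\mathsf N}$ for
all $\varphi\in\HN$.
\end{lemma}
\begin{proof}
The function $\psi:=(I-\Delta)^{-1}|\varphi-\Delta\varphi|$ satisfies
$\psi\ge|\varphi|$ and $\|\psi\|_{2,\mathsf N}=\|\varphi\|_{2,\mathsf N}$. Apply the
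hypothesis to $\sfH_t\psi$ and use Fatou's lemma as $t\downarrow0$.
\end{proof}

\subsection{Second-order quantities}

Let $u,v\in\HN$ be nonnegative. The first and second derivatives of an $H^2$
function vanish a.e.\ on its zero set. Hence, a.e.\ in $\Omega$,
\begin{equation}\label{eq:Q}
 u\,\Q(u)=(\Delta u)^2,\qquad
 \Q(u)=\sup_{s\in\mathbb Q}\big(2s\Delta u-s^2u\big).
\end{equation}
This has three consequences.
\begin{enumerate}
\item[(Q1)] $2\Delta u\,\Delta v\le v\Q(u)+u\Q(v)$, since the product of the two
terms on the right is $(\Delta u\,\Delta v)^2$.
\item[(Q2)] For measurable $\varphi\ge0$, the functional
$u\mapsto\int\Q(u)\varphi$ is convex and positively homogeneous. By Fatou's lemma
it is lower semicontinuous for convergence in $\HN$.
\item[(Q3)] If $\Q(u)\in L^1$, then $\Q(\sfP_tu)\le\Q(\sfH_tu)\le\sfH_t\Q(u)$. For
the second inequality, apply $\sfH_t$ to $2s\Delta u-s^2u\le\Q(u)$ and take the
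supremum in $s$.
\end{enumerate}

\begin{lemma}[The second-order inequality]\label{le:second}
Let $w\in\Test$ with $\inf w>0$, and put $a:=\Delta w$, $b:=|\nabla w|^2/w$. Then
\begin{equation}\label{eq:second}
 3\|a\|_2^2+\|b\|_2^2\le(d+2)\,\la a,a+b\ra.
\end{equation}
\end{lemma}
\begin{proof}
Let $N:=\nabla w\otimes\nabla w/w$, so that $\operatorname{tr}N=|N|=b$. Since
$\nabla w\in H^1\cap L^\infty$, we have $b\in H^1$, and \eqref{eq:weak} gives
\[
 \la a,b\ra=-\int\nabla w\cdot\nabla b=\int\big(|N|^2-2\,D^2w:N\big).
\]
Add $\|a\|_2^2\ge\|D^2w\|_2^2$ and use $(\operatorname{tr}M)^2\le d|M|^2$ to get
\[
 d\,\la a,a+b\ra\ge d\int|D^2w-N|^2\ge\|a-b\|_2^2.
\]
Adding $2\la a,a+b\ra$ to both sides yields \eqref{eq:second}.
\end{proof}

\begin{corollary}[Quartic gradient bound]\label{cor:quartic}
If $0\le u\in\HN$ and $\Q(u)\in L^1$, then
\[
 \int_{\{u>0\}}\frac{|\nabla u|^4}{u^3}\le\frac{(d+2)^2}{3}\int\Q(u).
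\]
\end{corollary}
\begin{proof}
Let $v:=\sfP_tu$ and $w:=\sqrt v$, which lies in $\Test$ by \eqref{eq:chain}.
Lemma~\ref{le:second} gives
\[
 \|b\|_2^2\le(d+2)\|a\|_2\|a+b\|_2-3\|a\|_2^2\le\frac{(d+2)^2}{12}\|a+b\|_2^2.
\]
Here $b^2=|\nabla v|^4/(16v^3)$ and $(a+b)^2=\Q(v)/4$. By (Q3),
$\int\Q(v)\le\int\Q(u)$. Let $t\downarrow0$ and apply Fatou's lemma.
\end{proof}

\section{The DLSS operator}\label{sec:operator}

\subsection{The operator on the core}

For $v\in\mathcal C$, the symmetry of $\Delta$ and (Q3) give
\begin{equation}\label{eq:core}
 \la\Ao v,v\ra=0,\qquad\la\Ao v,1\ra\le0,\qquad\sfH_t\Ao v\le\Ao\sfH_tv.
\end{equation}

\begin{lemma}[Coercivity]\label{le:coercive}
Every $v\in\mathcal C$ satisfies
$\|\Delta v\|_2^3\le\kappa^2\,\|v\|_2\,\la\Ao v,-\Delta v\ra$.
\end{lemma}
\begin{proof}
Put $X:=\nabla\Delta v-(\Delta v/v)\nabla v$. Since $\Delta v\in\HN$ and $\Q(v)$ is
Lipschitz, \eqref{eq:weak} gives
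\[
 \la\Ao v,-\Delta v\ra=\int\big(|\nabla\Delta v|^2-\nabla v\cdot\nabla\Q(v)\big)
 =\|X\|_2^2.
\]
By Lemma~\ref{le:second} with $w=v$,
\[
 \|\Delta v\|_2^2\le\kappa\int\Delta v\,\Big(\Delta v+\frac{|\nabla v|^2}v\Big)
 =-\kappa\int X\cdot\nabla v\le\kappa\,\|X\|_2\|\nabla v\|_2.
\]
Square this and use $\|\nabla v\|_2^2\le\|v\|_2\|\Delta v\|_2$.
\end{proof}

\subsection{The realization between $\HN$ and $\HD$, and monotonicity}

\begin{definition}\label{def:S}
The set $\mathcal S$ of \emph{supersolution pairs} consists of all
$(u,f)\in\HN\times\HD$ such that $u\ge0$ and
\begin{equation}\label{eq:super}
 \int\Q(u)\varphi\le\la\Delta u,\Delta\varphi\ra-\la f,\varphi\ra
 \quad\text{for all }0\le\varphi\in\HN.
\end{equation}
We set $\frA:=\{(u,f)\in\mathcal S:\la f,u\ra=0\}$.
\end{definition}

By (Q2), $\mathcal S$ is a closed convex cone in $\HN\times\HD$. It contains
$\Gamma$. For $(u,f),(v,g)\in\mathcal S$, inequality \eqref{eq:super} and (Q1) give
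\begin{equation}\label{eq:cross}
 \la f,v\ra+\la g,u\ra\le\int\big(2\Delta u\,\Delta v-v\Q(u)-u\Q(v)\big)\le0.
\end{equation}
If both pairs lie in $\frA$, the left side equals $-\la f-g,u-v\ra$. Thus
\emph{$\frA$ is monotone}.

Let $(u,f)\in\mathcal S$. Taking $\varphi=1$ shows that $\Q(u)\in L^1$. By
Lemma~\ref{le:dual}, the \emph{defect}
\begin{equation}\label{eq:defect}
 \la\nu,\varphi\ra:=\la\Delta u,\Delta\varphi\ra-\int\Q(u)\varphi-\la f,\varphi\ra,
 \qquad\varphi\in\HN,
\end{equation}
is a well-defined nonnegative element of $\HD$. By \eqref{eq:Q},
$\la\nu,u\ra=-\la f,u\ra$.

\begin{remark}[Comparison of definitions]
In \cite[Section~3.2]{MSS26}, $f\in\frA u$ means that $u\ge0$,
$\Q(u)\in L^1\cap\HD$, and $\nu$ is a nonnegative measure carried by the zero set
of the quasi-continuous representative $\tilde u$. Nonnegative elements of $\HD$
are measures, with $\la\nu,u\ra=\int\tilde u\,d\nu$ \cite{KS92}. So $\nu$ is carried
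by that set exactly when $\la\nu,u\ra=0$, and in view of Lemma~\ref{le:dual} the two
definitions agree. No proof below uses this remark.
\end{remark}

The next theorem is proved in Section~\ref{sec:dual}.

\begin{theorem}\label{thm:dual}
$\frA$ is maximal monotone from $\HN$ to $\HD$. If $J$ is the Riesz map of any
equivalent Hilbert norm on $\HN$, then $J+\frA$ is onto $\HD$.
\end{theorem}

\subsection{The realization in $L^2$ and the structure on the vacuum}

\begin{proposition}\label{prop:vacuum}
$\A=\frA\cap(L^2\times L^2)$, and $\Ao u=f\,\mathbf 1_{\{u>0\}}$ for every
$(u,f)\in\A$. In particular $\A$ is monotone, and $\Ao u$ is the element of least
norm in $\A u$.
\end{proposition}
\begin{proof}
\emph{Step 1 ($\A\subset\frA$).} For $u\in\dom(\Ao)$ we have, by definition,
\[
 \int\Q(u)\varphi=\la\Delta u,\Delta\varphi\ra-\la\Ao u,\varphi\ra
 \quad\text{for all }\varphi\in\Test.
\]
By Lemma~\ref{le:dual} and density, this holds for all $\varphi\in\HN$. The choice
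$\varphi=u$ gives $\la\Ao u,u\ra=0$, so $(u,\Ao u)\in\frA$. Both conditions defining
$\frA$ persist if we add to $\Ao u$ a function $g\le0$ with $gu=0$.

\emph{Step 2 (localizing the defect).} Conversely, let $(u,f)\in\frA$ with
$f\in L^2$. Its defect satisfies $\nu\ge0$ and $\la\nu,u\ra=0$. For $\eps>0$ put
$\eta_\eps:=\eps/(u+\eps)$. Corollary~\ref{cor:quartic} shows that
$|\nabla u|^2/(u+\eps)^3\in L^2$. By \eqref{eq:chain}, $\eta_\eps\in\HN$ and
\begin{equation}\label{eq:eta}
 \nabla\eta_\eps=-\eta_\eps\frac{\nabla u}{u+\eps},\qquad
 \Delta\eta_\eps=\eta_\eps\Big(\frac{2|\nabla u|^2}{(u+\eps)^2}
 -\frac{\Delta u}{u+\eps}\Big).
\end{equation}
Fix $\varphi\in\Test$. Then $\varphi\eta_\eps\in\HN$ and
$|\varphi-\varphi\eta_\eps|\le\eps^{-1}\|\varphi\|_\infty\,u$. Since $\nu$ is
nonnegative and annihilates $u$, it follows that
\begin{equation}\label{eq:localize}
 \la\nu,\varphi\ra=\la\nu,\varphi\eta_\eps\ra
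 =\int\Delta u\,\Delta(\varphi\eta_\eps)-\int\big(\Q(u)+f\big)\varphi\eta_\eps.
\end{equation}

\emph{Step 3 (the limit $\eps\downarrow0$).} The first integrand in
\eqref{eq:localize} vanishes a.e.\ on $\{u=0\}$. On $\{u>0\}$, formulas
\eqref{eq:product}, \eqref{eq:eta} and Young's inequality give
\[
 |\Delta u\,\Delta(\varphi\eta_\eps)|
 \le C\eta_\eps|\Delta u|\Big(1+\frac{|\Delta u|}u+\frac{|\nabla u|^2}{u^2}\Big)
 \le2C\eta_\eps\Big(u+\Q(u)+\frac{|\nabla u|^4}{u^3}\Big),
\]
where $C$ depends only on $\varphi$. The last bracket is integrable by
Corollary~\ref{cor:quartic}. Moreover $0\le\eta_\eps\le1$ and
$\eta_\eps\to\mathbf 1_{\{u=0\}}$ pointwise. Dominated convergence in
\eqref{eq:localize} yields
\[
 \la\nu,\varphi\ra=-\int_{\{u=0\}}f\varphi\quad\text{for all }\varphi\in\Test.
\]
As $\nu\ge0$, we get $f\le0$ a.e.\ on $\{u=0\}$. Comparison with \eqref{eq:defect}
gives $\Delta^2u=\Q(u)+f\mathbf 1_{\{u>0\}}\in L^1$. Hence $u\in\dom(\Ao)$,
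$\Ao u=f\mathbf 1_{\{u>0\}}$, and $f-\Ao u\in\partial I_{L^2_+}(u)$.
\end{proof}

\section{The DLSS evolution equation}\label{sec:evolution}

We recall the semigroup theory of a maximal monotone operator $\mathsf B$ in a
Hilbert space. Write $\mathsf B^\circ u$ for the element of least norm in
$\mathsf Bu$.
\begin{enumerate}
\item[(S1)] The formula $T_tu_0=\lim_n(I+\frac tn\mathsf B)^{-n}u_0$ defines a
continuous contraction semigroup on $\overline{\dom(\mathsf B)}$. For
$u_0\in\dom(\mathsf B)$, the orbit $u_t=T_tu_0$ is Lipschitz, stays in
$\dom(\mathsf B)$, and has right derivative $-\mathsf B^\circ u_t$ at every
$t\ge0$. The norm of this derivative is nonincreasing
\cite[Theorem~3.1, Corollary~4.4]{Bre73}.
\item[(S2)] Each orbit is the only continuous curve with its initial value that
satisfies
\[
 \tfrac12\|u_t-v\|^2-\tfrac12\|u_s-v\|^2\le\int_s^t\la g,v-u_r\ra\,dr
\]
for all $0\le s\le t$ and $(v,g)\in\mathsf B$ \cite{Ben72},
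\cite[Proposition~3.6]{Bre73}.
\item[(S3)] Every continuous contraction semigroup on a nonempty closed convex set
arises in this way from some $\mathsf B$. The domain of $\mathsf B$ consists of the
points whose orbit is right differentiable at $t=0$ (K\=omura and Crandall--Pazy;
see \cite[Theorem~4.1]{Bre73}).
\end{enumerate}

\begin{theorem}[The DLSS semigroup]\label{thm:semigroup}
The limit $\mathsf S_tu_0:=\lim_n(I+\frac tn\A)^{-n}u_0$ defines a continuous
contraction semigroup on $L^2_+$. Write $u_t:=\mathsf S_tu_0$.
\begin{enumerate}
\item[\rm(a)] If $u_0\in\dom(\Ao)$, then $t\mapsto u_t$ is Lipschitz in $L^2$ and
stays in $\dom(\Ao)$. The norm $\|\Ao u_t\|_2$ is nonincreasing, and
$\partial_t^+u_t+\Delta^2u_t-\Q(u_t)=0$ for all $t\ge0$.
\item[\rm(b)] For $u_0\in L^2_+$, the orbit is the only continuous curve in $L^2$
that starts at $u_0$, has constant norm, and satisfies
\begin{equation}\label{eq:benilan}
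 \la u_t-u_s,v\ra\ge\int_s^t\la g,u_r\ra\,dr\qquad(0\le s\le t)
\end{equation}
for all $(v,g)\in\A$. It is enough to require \eqref{eq:benilan} for
$(v,g)\in\Gamma$.
\item[\rm(c)] $\mathsf S$ is the only continuous contraction semigroup on $L^2_+$
whose orbit from each $v\in\mathcal C$ has right derivative $-\Ao v$ at $t=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The set $\mathcal C\subset\dom(\A)$ is dense in $L^2_+$, because $\sfP_tu\to u$. So
Theorem~\ref{thm:main}(i) and (S1) give the semigroup and (a).

Since $\la g,v\ra=0$ on $\A$, the orbits in (a) have constant norm. By density, so
do all orbits. For curves of constant norm, the inequality in (S2) is
\eqref{eq:benilan}. The latter is linear and continuous in $(v,g)$, so it passes
from $\Gamma$ to $\mathcal K\supset\A$. This proves (b).

By (S3) and (S1), a semigroup as in (c) is generated by a maximal monotone operator
containing $\Gamma$. That operator is $\A$ by Theorem~\ref{thm:main}(ii).
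\end{proof}

\section{Maximality of the DLSS operator}\label{sec:max}

\subsection{Solving the resolvent equation by projection}\label{sec:projection}

We study the pairs $(u,f)$ that satisfy the linear inequalities
\begin{equation}\label{eq:polar}
 \la\Ao v,u\ra+\la f,v\ra\le0\quad\text{for all }v\in\mathcal C.
\end{equation}
Let $\mathcal K^*$ be the set of such pairs in $L^2\times L^2$. It is closed and
convex, and it contains $\Gamma$ by \eqref{eq:cross}. Passing to closed convex
hulls, we obtain
\begin{equation}\label{eq:KK}
 \mathcal K\subset\mathcal K^*,\qquad
 \la g,u\ra+\la f,v\ra\le0\quad\text{for }(u,f)\in\mathcal K^*,\ (v,g)\in\mathcal K.
\end{equation}

\begin{lemma}[Sign of the pairing]\label{le:polar}
Let $(u,f)$ belong to $L^2\times L^2$ or to $\HN\times\HD$, and satisfy
\eqref{eq:polar}. Then $u\ge0$, $\la f,u\ra\le0$, and
\begin{equation}\label{eq:polar-t}
 \la\Ao v,\sfP_tu\ra\le-\la f,\sfH_tv\ra\quad\text{for all }v\in\mathcal C,\ t>0.
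\end{equation}
\end{lemma}
\begin{proof}
Let $\chi\in C_c^\infty(\Omega)$ and $\psi_n:=n^{-1}\chi\sin(nx_1)$. For large $n$,
both $1+\psi_n$ and $1-\psi_n$ lie in $\mathcal C$. Adding \eqref{eq:polar} for these
two functions cancels the bi-Laplacians and leaves
\[
 \int u\,\frac{(\Delta\psi_n)^2}{1-\psi_n^2}\ge\la f,1\ra.
\]
We have $n^{-1}\Delta\psi_n=-\chi\sin(nx_1)+O(1/n)$ uniformly. Dividing by $n^2$ and
letting $n\to\infty$ gives $\frac12\int u\chi^2\ge0$. Since $\chi$ is arbitrary,
$u\ge0$.

Now use \eqref{eq:core}, and then \eqref{eq:polar} for $\sfH_tv\in\mathcal C$:
\[
 \la\Ao v,\sfP_tu\ra=\la\sfH_t\Ao v,u\ra+t\la\Ao v,1\ra
 \le\la\Ao\sfH_tv,u\ra\le-\la f,\sfH_tv\ra.
\]
This is \eqref{eq:polar-t}. For $v=\sfP_tu$ its left side is zero, so
$\la f,\sfH_{2t}u+t\ra\le0$. Letting $t\downarrow0$ gives $\la f,u\ra\le0$.
\end{proof}

\begin{proposition}[Projection]\label{prop:projection}
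Let $y\in L^2$, and let $(v,g)$ be the point of $\mathcal K$ nearest to $(y,y)$ in
$L^2\times L^2$. Then $v+g=y$ and $\la g,v\ra=0$.
\end{proposition}
\begin{proof}
Put $f:=y-v$ and $u:=y-g$. The core is invariant under multiplication by positive
constants, so $\mathcal K$ is a closed convex cone. The nearest point therefore
satisfies
\[
 \la f,v'\ra+\la g',u\ra\le0\quad\text{for all }(v',g')\in\mathcal K,\qquad
 \la f,v\ra+\la g,u\ra=0.
\]
The first relation shows that $(u,f)\in\mathcal K^*$. Since $f-g=u-v=y-v-g$, the
second gives
\[
 \|y-v-g\|_2^2=\la f-g,u-v\ra=\la f,u\ra+\la g,v\ra.
\]
Both $(u,f)$ and $(v,g)$ lie in $\mathcal K^*$, so both terms on the right are
nonpositive by Lemma~\ref{le:polar}. Hence both vanish, and so does the left side.
\end{proof}

\subsection{Regularity of the solution}

\begin{proposition}\label{prop:regularity}
Let $(u,f)\in\mathcal K$ and $\la f,u\ra=0$. Then $(u,f)\in\A$ and
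$\|\Delta u\|_2^2\le\kappa^2\|u\|_2\|f\|_2$.
\end{proposition}
\begin{proof}
\emph{Step 1 (the $H^2$ bound).} Lemma~\ref{le:polar} applies by \eqref{eq:KK}, so
$u\ge0$. For $\eps,t>0$ let
\[
 z:=(I-\eps\Delta)^{-1}u\ge0,\qquad v:=\sfP_tz\in\mathcal C.
\]
Then $\sfP_tu=v-\eps\Delta v$. Since $\la\Ao v,v\ra=0$, inequality
\eqref{eq:polar-t} becomes $\eps\la\Ao v,-\Delta v\ra\le-\la f,\sfH_tv\ra$. By
Lemma~\ref{le:coercive},
\[
 \eps\|\Delta v\|_2^3\le-\kappa^2\|v\|_2\,\la f,\sfH_tv\ra.
\]
As $t\downarrow0$, both $v$ and $\sfH_tv$ tend to $z$ in $\HN$. Using
$z=u+\eps\Delta z$ and $\la f,u\ra=0$, we find
\[
 \eps\|\Delta z\|_2^3\le-\kappa^2\|z\|_2\la f,z\ra
 =-\eps\kappa^2\|z\|_2\la f,\Delta z\ra
 \le\eps\kappa^2\|u\|_2\|f\|_2\|\Delta z\|_2.
\]
Thus $\|\Delta z\|_2^2\le\kappa^2\|u\|_2\|f\|_2$ for every $\eps$. Since $z\to u$ in
$L^2$ as $\eps\downarrow0$, we conclude that $u\in\HN$, with the same bound.

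\emph{Step 2 (the supersolution inequality).} For $t>0$, the linear map
$(v,g)\mapsto(\sfH_tv,\sfH_tg)$ is continuous from $L^2\times L^2$ to
$\HN\times\HD$. By the last inequality in \eqref{eq:core}, it sends $\Gamma$ into the
closed convex set $\mathcal S$. It therefore sends $\mathcal K$ into $\mathcal S$.
By Step~1, $(\sfH_tu,\sfH_tf)\to(u,f)$ in $\HN\times\HD$, so $(u,f)\in\mathcal S$.
Hence $(u,f)\in\frA$, and Proposition~\ref{prop:vacuum} gives $(u,f)\in\A$.
\end{proof}

\subsection{Maximality and uniqueness of $\A$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathsf B\supset\Gamma$ be monotone in $L^2$, and let $(u,f)\in\mathsf B$.
Comparing this pair with $(\lambda v,\lambda\Ao v)\in\Gamma$ gives
\[
 \la f,u\ra\ge\lambda\big(\la\Ao v,u\ra+\la f,v\ra\big)
 \quad\text{for all }v\in\mathcal C,\ \lambda>0.
\]
Letting $\lambda\downarrow0$ and $\lambda\to\infty$, we obtain $\la f,u\ra\ge0$ and
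$(u,f)\in\mathcal K^*$. Let $(v,g)\in\mathcal K$ be the pair given by
Proposition~\ref{prop:projection} for $y:=u+f$. Then $f-g=v-u$ and $\la g,v\ra=0$,
so \eqref{eq:KK} yields
\[
 -\|u-v\|_2^2=\la f-g,u-v\ra=\la f,u\ra-\big(\la g,u\ra+\la f,v\ra\big)\ge0.
\]
Thus $(u,f)=(v,g)$. Together with Proposition~\ref{prop:regularity}, this proves
\[
 \mathsf B\subset\{(u,f)\in\mathcal K:\la f,u\ra=0\}\subset\A.
\]
By Proposition~\ref{prop:vacuum}, $\A$ is itself a monotone extension of $\Gamma$.
Hence it is maximal, and (ii) holds. The rest of (i) is in
Proposition~\ref{prop:vacuum}. Taking $\mathsf B=\A$ gives the identity in (iii), and
\eqref{eq:H2} then follows from Proposition~\ref{prop:regularity}.
\end{proof}

\begin{remark}[The implicit Euler step as a minimization]
Let $\tau>0$, and let $(v,g)\in\A$ solve $v+\tau g=y$. For every
$(v',g')\in\mathcal S$ with $g'\in L^2$, inequality \eqref{eq:cross} gives
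$\la y-v,v'\ra+\la y-\tau g,\tau g'\ra\le0$, with equality at $(v,g)$. So $(v,g)$ is
the unique minimizer of $\|v'-y\|_2^2+\|\tau g'-y\|_2^2$ among such pairs. Each
implicit Euler step is thus a convex minimization problem for the pair $(v,g)$.
\end{remark}

\subsection{Maximality of $\frA$ in the $H^2$--$H^{-2}$ duality}\label{sec:dual}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Give $\HN$ the norm associated with $J$, and $\HD$ the dual norm. For $y\in\HD$, let
$(v,g)$ be the point of the closed convex cone $\mathcal S$ nearest to
$(J^{-1}y,y)$. Put $f:=y-Jv$ and $u:=J^{-1}(y-g)$. Then
$\la f,v'\ra+\la g',u\ra\le0$ for all $(v',g')\in\mathcal S$, with equality at
$(v,g)$.

Since $\Gamma\subset\mathcal S$, Lemma~\ref{le:polar} gives $\la f,u\ra\le0$. Also
$\la g,v\ra\le0$ by \eqref{eq:cross}. As $f-g=J(u-v)$,
\[
 \la J(u-v),u-v\ra=\la f,u\ra+\la g,v\ra\le0.
\]
Hence $u=v$, $f=g$ and $\la g,v\ra=0$. This means that $(v,g)\in\frA$ and $Jv+g=y$,
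so $J+\frA$ is onto.

Finally, let $(u',f')$ lie in a monotone extension of $\frA$, and choose
$(v,g)\in\frA$ with $Jv+g=Ju'+f'$. Then
$0\le\la f'-g,u'-v\ra=-\la J(u'-v),u'-v\ra$, so $(u',f')=(v,g)\in\frA$.
\end{proof}

\end{document}
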